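\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}
\newproof{proofmain}{Proof of Theorem~\ref{main}}
\newproof{proofconn}{Proof of Theorem~\ref{conn}}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Regular delta-matroids on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many $4$-connected regular delta-matroids that are neither ribbon-graphic nor twists of matroids. Hence Seymour's decomposition theorem does not extend to delta-matroids with these as the basic classes. The examples come from a classification: for a $4$-regular map of large face-width on any surface, we determine all regular tight $2$-matroids in which the faces are circuits. Apart from the expected ones, they occur only on the Klein bottle and on the non-orientable surface of genus three.
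\end{abstract}

\begin{keyword}delta-matroid \sep multimatroid \sep ribbon graph \sep principally unimodular matrix \sep decomposition theorem \sep connectivity
\MSC[2020]{05B35, 05C10}
\end{keyword}

\maketitle

\section{Introduction}

A \emph{delta-matroid} $D=(E,\mathcal F)$ consists of a finite set $E$ and a non-empty family $\mathcal F$ of \emph{feasible} subsets such that, for all $F_1,F_2\in\mathcal F$ and $x\in F_1\btu F_2$, some $y\in F_1\btu F_2$ satisfies $F_1\btu\{x,y\}\in\mathcal F$. It is a matroid when the feasible sets have equal size, and is \emph{even} when their sizes have equal parity. The \emph{twist} of $D$ by $X\subseteq E$ has the feasible sets $F\btu X$ for $F\in\mathcal F$. The spanning quasi-trees of a ribbon graph form a delta-matroid, which is called \emph{ribbon-graphic}, and this class is closed under twists~\cite{CMNR}.

Let $A$ be a skew-symmetric matrix with zero diagonal, indexed by $E$. The sets indexing its non-singular principal submatrices form an even delta-matroid $D(A)$. A twist of $D(A)$ is \emph{binary} if $A$ is over $\GF(2)$. It is \emph{regular} if $A$ is a rational matrix that is \emph{principally unimodular}, meaning that every principal minor is $0$ or $\pm1$. Regular delta-matroids are exactly the even delta-matroids representable over every field~\cite{Geelen}, and the matroids among them are the regular matroids. They share much of the theory of regular matroids; see~\cite{BDK,BCG}.

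For a binary twist of $D(A)$ and $X\subseteq E$, let $\lambda(X)$ be the rank over $\GF(2)$ of the submatrix $A[X,E-X]$. This depends only on the delta-matroid, and for a matroid it is the usual connectivity function. The delta-matroid is \emph{$k$-connected} if $\lambda(X)\geq\min\{|X|,|E-X|,k-1\}$ for all $X$.

Chun, Chun and Noble~\cite{CCN} proved a splitter theorem for connected even delta-matroids, as a tool for inductive proofs. In matroid theory the best-known achievement of such tools is Seymour's theorem~\cite{Seymour}.

\begin{theorem}\label{seymour}
Every regular matroid is obtained by $1$-, $2$- and $3$-sums from graphic matroids, cographic matroids and copies of $R_{10}$. In particular, every $4$-connected regular matroid is graphic, cographic or $R_{10}$.
\end{theorem}

An extension to regular delta-matroids has long been sought. It needs at least one more basic class, because of the following theorem of Bouchet~\cite{Bou87}.

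\begin{theorem}\label{bouchet}
The Euler tours of a connected digraph with all in-degrees and out-degrees equal to two form a regular delta-matroid. Equivalently, the delta-matroid of an orientable ribbon graph is regular.
\end{theorem}

Geelen and Oum~\cite{GO} found the excluded minors of this class with such a decomposition in view. As far as we know, these delta-matroids and the twists of graphic matroids have been the only known sources of large, highly connected regular delta-matroids. For instance, the regular delta-matroids that Ding and Kim~\cite{DK} obtain from certain non-orientable ribbon graphs are again ribbon-graphic. It is therefore natural to ask whether Theorem~\ref{seymour} extends with these two basic classes and finitely many exceptions. We show that it does not.

\begin{theorem}\label{conn}
There are infinitely many $4$-connected regular delta-matroids that are neither ribbon-graphic nor twists of matroids. They can be chosen so that $\lambda(X)\geq\sqrt{|X|}/25$ whenever $|X|\leq|E|/2$.
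\end{theorem}

By the last assertion, a sum of any bounded order can split off only a bounded number of elements from one of these examples. An obstacle of a similar kind for near-regular matroids was found by Mayhew, Whittle and van Zwam~\cite{MWZ}.

Our examples agree locally with the cycle matroid of a plane graph. Our main result classifies the regular delta-matroids with this property on every surface, provided that the face-width is large. There are three exceptional families, two on the Klein bottle and one on \emph{Dyck's surface}, the sphere with three crosscaps. All three come from $4$-regular maps whose faces cannot be $2$-coloured, and which are therefore not medial graphs.

Several ingredients have earlier sources. Booth, Borovik, Gelfand and Stone~\cite{BBGS} represented the delta-matroids of maps by means of cohomology. Our binary face vectors are the stabilizers of the surface codes studied by Sarkar and Yoder~\cite{SY}. Non-crossing Euler tours on surfaces of low genus were studied by Andersen, Bouchet and Jackson~\cite{ABJ}. One of our constructions uses the familiar reason why a signed graph without two disjoint negative cycles has a regular matroid; see~\cite{Slilaty}.

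Section~2 states and proves the classification, in the language of $2$-matroids. Section~3 deduces Theorem~\ref{conn} and two further consequences.

\section{Maps, $2$-matroids and the main result}

Even delta-matroids, taken up to twists, are equivalent to tight $2$-matroids~\cite{Bou01,CCN}. We need only the representable ones, for which we follow Bouchet~\cite{Bou88}.

Let $U$ be a set of $2n$ elements, partitioned into \emph{skew classes} $\{e,e^*\}$. A \emph{transversal} contains one element of each class, and its subsets are \emph{subtransversals}. Two transversals have the \emph{same parity} if they differ in an even number of classes. For a field $\mathbb F$, equip $\mathbb F^U$ with the quadratic form $\sum x(e)x(e^*)$, summed over the skew classes, and its bilinear form $\ip xy=\sum_{e\in U}x(e)y(e^*)$. A \emph{Lagrangian} is a subspace of half the dimension on which the quadratic form vanishes. Negating coordinates affects none of the notions below, so we also allow forms $\sum\pm x(e)x(e^*)$.

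A Lagrangian $L$ defines a tight $2$-matroid $Q(L)$. A subtransversal is \emph{independent} if it contains the support of no non-zero vector of $L$, and the minimal dependent subtransversals are the \emph{circuits}. The maximal independent sets, or \emph{bases}, are transversals of a single parity. Because Lagrangians fall into two families according to the parity of the dimension of their intersection,
\begin{equation}\label{parity}
\text{the bases of $Q(L)$ and $Q(L')$ have the same parity}\iff n-\dim(L\cap L')\text{ is even}.
\end{equation}

If $T$ is a basis, then $L=\{x:x|_T=A\,x|_{T^*}\}$ for a skew-symmetric matrix $A$ with zero diagonal. The feasible sets of $D(A)$ are the sets of classes in which a basis differs from $T$. The twists of $D(A)$ are the \emph{sections} of $Q(L)$. The columns of $A$ give $n$ vectors that span $L$ and are supported on circuits. In particular, over $\GF(2)$, where we call $Q(L)$ \emph{binary}, the $2$-matroid determines $L$.

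Suppose that $\mathbb F=\QQ$ and that $L$ is the kernel of an $n\times 2n$ matrix $M$. A transversal $T$ is a basis exactly when the corresponding square submatrix $M_T$ is non-singular. We call $L$ \emph{unimodular}, and $Q(L)$ \emph{regular}, if $|\det M_T|$ is the same for all bases. By row reduction, this holds if and only if the matrix $A$ of some, and then of every, basis is principally unimodular.

\begin{lemma}\label{unimod}
Let $L$ be unimodular.
\begin{enumerate}[label=(\roman*)]
\item If the support of $x\in L$ is a circuit, then the non-zero entries of $x$ have equal absolute value.
\item The reduction of $L\cap\ZZ^U$ modulo $2$ is a Lagrangian defining the same $2$-matroid.
\end{enumerate}
\end{lemma}
\begin{proof}
Remove one element from the circuit and extend the rest to a basis. Then $x$ is a multiple of the vector given by a column of the matrix $A$ of that basis. The $2\times2$ principal minors show that $A$ has entries $0,\pm1$, which proves (i). Reduction modulo $2$ does not change which principal minors of $A$ vanish, which proves (ii). \qed
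\end{proof}

Throughout, $\Sigma$ is a closed connected surface of Euler genus $g$. A \emph{map} is a $4$-regular graph $H$ embedded in $\Sigma$ so that every face is a disc bounded by a cycle and no two faces share more than one edge. If $H$ has $n$ vertices, then it has $n+2-g$ faces. Its \emph{face-width} is the least number of points in which a non-contractible closed curve meets it.

The four corners at a vertex form two opposite pairs. We take these pairs as the elements of $U$, so that the skew classes correspond to the vertices. Each element $e$ specifies the smoothing of its vertex that merges the two corners of $e$. A transversal $T$ thus turns $H$ into a set $\Gamma(T)$ of disjoint simple closed curves. If there is just one curve, then $T$ is an \emph{A-trail}.

For a face $f$, let $C_f$ contain, for each corner of $f$, the element at that vertex not containing the corner. These are the smoothings that close off $f$. A $2$-matroid on $U$ is \emph{carried by} $H$ if every $C_f$ is a circuit.

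There are two natural homomorphisms $c,w:\pi_1(\Sigma)\to\ZZ/2$. The first counts crossings with $H$, and the second is $1$ on the orientation-reversing curves. The faces can be properly $2$-coloured if and only if $c=0$. In that case $H$ is the medial graph of a dual pair $G_1,G_2$, and $U=E(G_1)\cup E(G_2)$. We then call a $2$-matroid on $U$ \emph{graphic} if, for some $i$, its bases are the transversals meeting $E(G_i)$ in a spanning tree of $G_i$.

We can now state the classification.

\begin{theorem}\label{main}
Let $H$ be a map on $\Sigma$ and let $Q$ be a binary tight $2$-matroid carried by $H$. Then $Q$ is regular in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $c=0$ and $Q$ is graphic;
\item $c=w$ and the bases of $Q$ are the A-trails;
\item $\Sigma$ is the Klein bottle and $c\neq0$;
\item $\Sigma$ is Dyck's surface, $c=w$, and the bases of $Q$ have the same parity as the A-trails.
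\end{enumerate}
Conversely, for every $\Sigma$ other than the sphere there is an integer $k$ such that, if $H$ has face-width at least $k$, then every regular $2$-matroid carried by $H$ satisfies one of (i)--(iv).
\end{theorem}

The proof takes place in the double cover $\tS$ defined by $c$, which consists of two copies $\Sigma_1,\Sigma_2$ of $\Sigma$ when $c=0$. The faces of the lift of $H$ can be properly coloured black and white so that the covering involution $\tau$ exchanges the colours. Let $G$ be the graph on $\tS$ with a vertex in each black face and an edge through each lifted vertex, joining its two black corners.

The edge set of $G$ is $U$. Both the vertices and the faces of $G$ correspond to the faces of $H$. The face $f$ of $G$ is bounded by the cycle $C_f$, and the edges at the vertex $f$ form $C_f^*$. We draw $G$ so that $\tau G$ is its dual, with $e$ crossing $\tau e^*$.

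For a transversal $T$, the preimage of $\Gamma(T)$ divides $\tS$ into a black subsurface $R(T)$ and a white subsurface $\tau R(T)$. The interior of $R(T)$ projects homeomorphically onto $\Sigma-\Gamma(T)$. The spanning subgraph $G[T]$ with edge set $T$ is a deformation retract of $R(T)$.

\begin{lemma}\label{count}
Suppose that $c\ne0$. If $g=2$, then $H$ carries exactly one binary tight $2$-matroid of each parity. If $g=3$, then it carries exactly three of each parity.
\end{lemma}
\begin{proof}
Over $\GF(2)$, let $B$ be spanned by the incidence vectors of the sets $C_f$. Then $B^\perp$ is the cycle space of $G$, and the quadratic form vanishes on $B$. If a Lagrangian $L$ contains $B$, then $L\subseteq B^\perp$, so every $C_f$ is a circuit. Hence $Q(L)$ is carried by $H$ if and only if $B\subseteq L$.

Such $L$ correspond to the Lagrangians of $B^\perp/B=H_1(\tS;\GF(2))$, a split quadratic space of dimension $2g-2$. In dimension two there is one Lagrangian in each family, and in dimension four there are three. \qed
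\end{proof}

Suppose for the next two lemmas that $c=w$. Orient $\tS$ so that $\tau$ reverses the orientation, and direct the edges of $G$. Writing a dot for intersection numbers, we have $\tau x\cdot\tau y=-x\cdot y$. Hence
\begin{equation}\label{form}
\ip xy=x\cdot\tau y
\end{equation}
is a symmetric form on $\QQ^U$ of the permitted kind. The orthogonal complement of the space of boundaries is the space of flows on $G$, so the form descends to $W=H_1(\tS;\QQ)$. The Lagrangians containing all boundaries are the spaces
\[L(\Lambda)=\{\text{flows on $G$ with homology class in }\Lambda\},\]
where $\Lambda$ is a Lagrangian of $W$. The eigenspaces $W^+$ and $W^-$ of $\tau$ are complementary Lagrangians of $W$.

\begin{lemma}\label{euler}
If $c=w$, then the bases of $Q(L(W^+))$ are the A-trails.
\end{lemma}
\begin{proof}
Let $R=R(T)$ and use rational homology. The vectors of $L(W^+)$ supported in $T$ form the space $Z$ of classes $z\in H_1(R)$ with $z=\tau z$ in $W$. The $\tau$-invariant part of $H_1(\partial R)$ has dimension $|\Gamma(T)|$, and inclusion maps it into $Z$.

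This map is onto. Indeed, if $z\in Z$, then the Mayer--Vietoris sequence gives $y\in H_1(\partial R)$ that equals $z$ in $H_1(R)$ and $\tau z$ in $H_1(\tau R)$. Then $(y+\tau y)/2$ maps to $z$.

An invariant class that vanishes in $R$ also vanishes in $\tau R$, so it comes from $H_2(\tS)$. The invariant classes of this kind are the multiples of the oriented boundary of $R$. Therefore $\dim Z=|\Gamma(T)|-1$. \qed
\end{proof}

\begin{lemma}\label{dyck}
If $c=w$, then $Q$ is regular in cases (iii) and (iv) of Theorem~\ref{main}.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a Lagrangian, written as the kernel of a linear map $\varphi:W\to\QQ^{g-1}$. Delete one row from the incidence matrix of the connected graph $G$, and append $g-1$ cocycles representing $\varphi$. The resulting matrix $M$ has $n$ rows and kernel $L(\Lambda)$. If $R=R(T)$ is disconnected, then $\det M_T=0$. Otherwise, eliminating along a spanning tree of $G[T]$ gives
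\[\det M_T=\pm\det(\varphi z_1,\dots,\varphi z_{g-1}),\]
where the $z_i$ form a basis of $H_1(R;\ZZ)$. From now on let $R$ be connected. It is orientable and has Euler characteristic $2-g$.

Let $g=2$. Then the torus $\tS$ is the union of the annuli $R$ and $\tau R$. So $z_1$ is a primitive class with $\tau z_1=\pm z_1$, and it generates the integral part of one of the lines $W^+,W^-$. For $\Lambda=W^+$ or $W^-$, it follows that $|\varphi z_1|$ takes only one non-zero value. Thus $L(W^+)$ and $L(W^-)$ are unimodular. By \eqref{parity} and Lemmas~\ref{unimod} and~\ref{count}, they give both of the binary tight $2$-matroids carried by $H$.

Let $g=3$. Cutting $\Sigma$ along a suitable one-sided curve leaves a once-holed torus. Let $P\cong\ZZ^2$ be the first homology group of one of its lifts. Then $H_1(\tS;\ZZ)=P\oplus\tau P$ and $P\cdot\tau P=0$. Consider the three Lagrangians spanned by
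\begin{equation}\label{three}
\tau P,\qquad P,\qquad\{u+\tau u:u\in P\},
\end{equation}
the last of which is $W^+$. For these we let $\varphi(u+\tau v)$ be $u$, $v$ and $u-v$, respectively. Writing $z_i=u_i+\tau v_i$, we obtain the determinants
\[\delta_1=u_1\cdot u_2,\qquad\delta_2=v_1\cdot v_2,\qquad\delta_3=(u_1-v_1)\cdot(u_2-v_2).\]
As $R$ and $\tau R$ have disjoint interiors, $z_i\cdot\tau z_j=0$ for all $i,j$. This says that $u_i\cdot v_i=0$ and that $u_1\cdot v_2$ and $v_1\cdot u_2$ have a common value $m$. The Pl\"ucker relation for $u_1,u_2,v_1,v_2$ gives $\delta_1\delta_2=m^2$, and $\delta_3=\delta_1+\delta_2-2m$.

If $R$ is a once-holed torus, then $\delta_1-\delta_2=z_1\cdot z_2=\pm1$. A product of consecutive integers is a square only when it is zero. So one of $\delta_1,\delta_2$ is $0$, the other is $\pm1$, and $\delta_3=\pm1$.

Otherwise $R$ is a sphere with three holes, and we take two boundary circles as $z_1,z_2$. If $\Gamma(T)$ contains a two-sided curve, then we may take $z_2=\tau z_1$, and all three determinants vanish. If not, then $\Gamma(T)$ consists of three one-sided curves, so $\tau z_i=z_i$ and $u_i=v_i$. The circles $z_1,z_2$ together do not separate $\tS$, so they extend to a basis of $H_1(\tS;\ZZ)$. They therefore form a basis of the third lattice in \eqref{three}. This gives $\delta_1=\delta_2=\pm1$ and $\delta_3=0$.

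Hence all three spaces $L(\Lambda)$ are unimodular. The lattices in \eqref{three} are distinct modulo $2$, so the three $2$-matroids are distinct. By \eqref{parity} and Lemma~\ref{euler}, their bases have the parity of the A-trails. By Lemma~\ref{count}, $Q$ is one of them. \qed
\end{proof}

The proof describes the exceptional $2$-matroids explicitly. On the Klein bottle, the bases are the transversals giving exactly two curves, both one-sided. On Dyck's surface, the A-trails fall into two classes, and the bases are one of these classes together with the transversals giving exactly three curves, all one-sided.

The remaining construction uses signed graphs~\cite{Zaslavsky}. Let $M$ be obtained from the unsigned incidence matrix of a loopless graph by negating some entries. An edge is \emph{positive} if its two entries are opposite, and \emph{negative} otherwise. The sign of a closed walk is the product of the signs of its edges. We use the following standard facts about \emph{flows}, that is, vectors in $\ker M$.
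\begin{itemize}
\item A cycle supports a non-zero flow if and only if it is positive.
\item Two disjoint negative cycles joined by a path form the support of a minimal flow, which has entries $\pm1$ on the cycles and $\pm2$ on the path.
\item If the graph is connected and has a negative cycle, then the rows of $M$ are independent.
\item A square submatrix using all the rows is non-singular if and only if each component of the corresponding spanning subgraph has just one cycle, and this cycle is negative. With $k$ components, its determinant is $\pm2^k$.
\end{itemize}

\begin{lemma}\label{klein}
Let $\Sigma$ be the Klein bottle and let $c\notin\{0,w\}$. Then both binary tight $2$-matroids carried by $H$ are regular, and their bases are the A-trails of the two parities.
\end{lemma}
\begin{proof}
Write $\pi_1(\Sigma)=\langle a,b\mid a^2b^2\rangle$ with $w(a)=w(b)=1$. By symmetry we may assume that $c(a)=0$ and $c(b)=1$. Up to orientation, every simple closed curve is freely homotopic to $1$, $a$, $b$, $ab$ or $a^2$~\cite{Lickorish}.

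The lift of $H$ to the plane is the medial graph of a dual pair of infinite plane graphs $\widehat G_1,\widehat G_2$. On the finite $1$-chains $x=x_1+x_2$ of their disjoint union, define $\ip xy=x_1\cdot y_2+y_1\cdot x_2$. The deck transformation $a$ reverses orientation and fixes each graph, so it negates the form. The transformation $b$ reverses orientation and exchanges the graphs, so it preserves the form.

Choose $j\in\{1,2\}$. Let $s$ negate the $0$- and $1$-chains of $\widehat G_j$ and fix those of the other graph. Since $(sa)^2=a^2$, the assignments $a'=sa$ and $b'=b$ extend to an action $h\mapsto h'$ of $\pi_1(\Sigma)$. This action preserves the form and commutes with the boundary map.

Identify every chain $x$ with all the chains $h'x$. The deck group acts freely, so the quotient space of $1$-chains is $\QQ^U$, and $\sum_h\ip x{h'y}$ defines a form on it of the permitted kind. Face boundaries in the plane are pairwise orthogonal. They descend to pairwise orthogonal vectors $\beta_f$ with entries $\pm1$ on $C_f$ and $0$ elsewhere.

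Let $M$ have the $n$ rows $\ip{\beta_f}{\cdot}$. Up to the signs of its rows, $M$ is the induced boundary map, so it makes $G$ a signed graph. If a closed walk lifts to a walk in $\widehat G_i$ from $u$ to $hu$, then it is positive or negative according as $h'=h$ or $h'=-h$ on $\widehat G_i$. Thus a walk projecting to a curve homotopic to $1$ or $a^2$ is positive. One projecting to a curve homotopic to $a$ is negative for exactly one choice of $j$. For fixed $j$, one lift of $a$ to $\tS$ is positive and the other is negative.

As $G$ is connected and has a negative cycle, the $\beta_f$ are independent. They span a Lagrangian $L_j$, and $L_j=L_j^\perp=\ker M$.

Let $T$ be a transversal. The graph $G[T]$ projects injectively to $\Sigma$, and $c$ vanishes on its cycles. So each of its negative cycles projects to a curve homotopic to $a$. Any two such curves meet. Hence $M_T$ is non-singular only if $G[T]$ is connected, and then $\det M_T=\pm2$. Therefore $L_j$ is unimodular.

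If $T$ is a basis of $Q(L_j)$, then $R(T)$ is a M\"obius band, so $T$ is an A-trail. Conversely, the curve of an A-trail is homologous to $H$, and so to $b$, modulo $2$. Its complement is a M\"obius band with core $a$, so the A-trail is a basis of exactly one of $Q(L_1)$ and $Q(L_2)$. These $2$-matroids are thus distinct, and Lemma~\ref{count} completes the proof. \qed
\end{proof}

For the converse we use a theorem of Robertson and Seymour~\cite{RS}; see also~\cite[Section~5.9]{MT}.

\begin{theorem}\label{rs}
Let $K$ be a graph embedded in a surface $\Sigma$ other than the sphere. Every graph embedded in $\Sigma$ with sufficiently large face-width contains $K$ as a surface minor.
\end{theorem}

Fix a Riemannian metric on $\Sigma$, and apply Theorem~\ref{rs} to a cubic graph $K$ whose faces have diameter less than $\eta$. A map of large face-width contains a subdivision of $K$. After a homeomorphism of $\Sigma$, its own faces therefore have diameter less than $\eta$. We say that a statement holds for \emph{fine} maps if it holds whenever $\eta$ is small enough.

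A \emph{test graph} is a finite graph $K$ embedded in $\tS$ with $K\cap\tau K=\emptyset$. Circles and loops are subdivided as necessary.

\begin{lemma}\label{realize}
Let $K$ be a test graph and let $Y$ be a neighbourhood of $K$. If $H$ is fine, then $G$ has a subgraph $K'\subseteq Y$ whose edges form a subtransversal, such that contracting a forest in $K'$ gives $K$ and corresponding cycles are homotopic in $Y$.
\end{lemma}
\begin{proof}
Shrink $Y$ so that $Y\cap\tau Y=\emptyset$. Since $e$ crosses $\tau e^*$, the edges of $G$ inside $Y$ form a subtransversal.

Cut $K$ into small disjoint stars at its vertices and disjoint arcs joining them. For each piece, the boundaries of the faces of $G$ meeting it form a connected subgraph close to the piece. For fine $H$, disjoint pieces give disjoint subgraphs, each lying in a thin disc around its piece. Take a spanning tree of the subgraph of each star. In the subgraph of each arc, take a minimal path joining the two relevant trees. The union of these trees and paths is $K'$. \qed
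\end{proof}

Now let $L$ be unimodular, with the standard form, and suppose that $Q(L)$ is carried by $H$. By Lemma~\ref{unimod}, for each face $f$ there is $\beta_f\in L$ with entries $\pm1$ on $C_f$ and $0$ elsewhere. The rows $\ip{\beta_f}{\cdot}$ make $G$ a signed graph on which every vector of $L$ is a flow. Each cycle $C_f$ supports the flow $\beta_f$, so it is positive. The sign of a closed walk therefore depends only on its homotopy class, and we may speak of the sign of a closed curve in $\tS$.

\begin{lemma}\label{signs}
Let $\ell$ be a closed curve in $\Sigma$.
\begin{enumerate}[label=(\roman*)]
\item The signs of the one or two closed curves covering $\ell$ have product $(-1)^{c(\ell)+w(\ell)}$.
\item If $\ell$ is simple, $c(\ell)=w(\ell)=0$, and $H$ is fine in terms of $\ell$, then both lifts of $\ell$ are positive.
\end{enumerate}
\end{lemma}
\begin{proof}
Give a corner of $f$ belonging to the element $e$ the sign $\beta_f(e^*)$. The sign of an edge of $G$ is then minus the product of the signs of its two corners. For a half-edge $h$ of $H$, let $t(h)$ be the product of the signs of the two corners beside it. If an edge of $H$ has halves $h,h'$ and lies between $f$ and $f'$, then $t(h)+t(h')=\ip{\beta_f}{\beta_{f'}}=0$.

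Represent $\ell$ by a closed walk in $H$ without backtracking, and push each edge of its preimage into the adjacent black face. This gives one or two closed walks in $G$. Suppose that $\ell$ enters a vertex by $h$ and leaves by $h'$. If it goes straight on, then these walks use both elements at the vertex, contributing the sign $t(h)t(h')$. If it turns, then they use one element, contributing $-t(h)t(h')$. The two halves of each edge have opposite values of $t$, so the total sign is $(-1)^p$, where $p$ is the number of times that $\ell$ goes straight on.

A curve running just to one side of $\ell$ crosses $H$ once at each straight passage and an even number of times at each turn. If $w(\ell)=1$, then it needs one more crossing to close up. So $p\equiv c(\ell)+w(\ell)\pmod 2$, which proves (i).

For (ii), suppose that a lift of $\ell$ is negative. Apply Lemma~\ref{realize} to two parallel copies of this lift joined by an arc, inside a thin annulus. We obtain two disjoint negative cycles of $G$ that bound an annulus $Y$, and a path in $Y$ joining them. Their edges form a subtransversal and support a minimal flow $z$ with entries of absolute values $1$ and $2$.

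The space of flows on $G\cap Y$ has dimension $|E(G\cap Y)|-|V(G\cap Y)|$, which is the number of faces in $Y$. The vectors $\beta_f$ of these faces are independent, as one sees by working inwards from $\partial Y$. They therefore span $z$. So $z\in L$, contrary to Lemma~\ref{unimod}. \qed
\end{proof}

For non-orientable $\Sigma$ we use the presentation $\pi_1(\Sigma)=\langle x_1,\dots,x_g\mid x_1^2\cdots x_g^2\rangle$, where the $x_i$ are the cores of disjoint crosscaps. For $i\neq j$, each of $x_i^2$, $x_ix_j$ and $x_i^2x_j^2$ is freely homotopic to a two-sided simple curve. The curve $x_ix_j$ meets the cores $x_i$ and $x_j$ once each, and misses the other cores and the curve $x_i^2x_j^2$.

Our last lemma concerns the case $c=w$, with the form \eqref{form}. Given a test graph $K$, consider the non-zero flows on $K$ with homology class in a Lagrangian $\Lambda$ of $W$. We say that $\Lambda$ \emph{passes} $K$ if, in every such flow of minimal support, the non-zero entries have equal absolute value.

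\begin{lemma}\label{rigid}
Let $c=w$. There is a finite set of test graphs, depending only on $\Sigma$, such that every Lagrangian $\Lambda$ passing all of them satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item If $\Sigma$ is orientable, then $\Lambda$ is $H_1(\Sigma_1;\QQ)$, $H_1(\Sigma_2;\QQ)$, $W^+$ or $W^-$.
\item If $g=3$, then $\Lambda=W^+$ or $\Lambda\cap W^+=0$.
\item If $\Sigma$ is non-orientable and $g\geq4$, then $\Lambda=W^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix one map on $\Sigma$ with $c=w$, and let $G_0$ be its graph in $\tS$. If $\Lambda$ passes $G_0[T]$ for every transversal $T$, then the space $L(\Lambda)$ for this map is spanned by vectors with entries $0,\pm1$. Only finitely many $\Lambda$ have this property. For each of them that fails some test graph, add one such graph to our set. A Lagrangian passing this finite set then lies in the finite set $\mathcal S$ of Lagrangians that pass every test graph.

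Let $\Lambda\in\mathcal S$. Let $\gamma$ be a lift of a two-sided simple closed curve such that $\gamma$ and $\tau\gamma$ are independent in $W$. We claim that
\begin{equation}\label{meet}
\Lambda\cap\operatorname{span}(\gamma,\tau\gamma)\neq0.
\end{equation}
The Dehn twist about the curve lifts to a homeomorphism commuting with $\tau$, and this permutes $\mathcal S$. For one direction of twisting it acts on $W$ as $I+N$, where
\[Nz=(z\cdot\gamma)\gamma-(z\cdot\tau\gamma)\tau\gamma=\ip z{\tau\gamma}\gamma-\ip z\gamma\tau\gamma.\]
Since $N^2=0$ and $\mathcal S$ is finite, some power $I+kN$ with $k>0$ preserves $\Lambda$. So $N\Lambda\subseteq\Lambda$. If \eqref{meet} fails, then, as $\Lambda=\Lambda^\perp$, the functionals $\ip\cdot\gamma$ and $\ip\cdot{\tau\gamma}$ are independent on $\Lambda$. But then $N\Lambda=\operatorname{span}(\gamma,\tau\gamma)$, a contradiction.

Suppose that $\Sigma$ is orientable. Choose a homology basis $\gamma_1,\dots,\gamma_g$ of simple curves in $\Sigma_1$ in which consecutive curves cross once. By \eqref{meet}, $\Lambda$ contains non-zero vectors $p_i\gamma_i+r_i\tau\gamma_i$. Their orthogonality gives $p_ir_{i+1}=r_ip_{i+1}$. Hence $\Lambda=\{pz+r\tau z:z\in H_1(\Sigma_1;\QQ)\}$ for a fixed pair $(p,r)$. If $pr\ne0$, then the test graph formed by $\gamma_1$ and a parallel copy of $\tau\gamma_1$ shows that $|p|=|r|$. This proves (i).

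Suppose that $\Sigma$ is non-orientable and $g\geq3$. Let $y_i$ be the class of the preimage of $x_i$. The $y_i$ span $W^+\cong H_1(\Sigma;\QQ)$, subject only to $\sum y_i=0$. A lift $\gamma$ of $x_ix_j$ satisfies $\gamma+\tau\gamma=y_i+y_j$. It crosses $y_i$ and $y_j$ once each, with opposite signs because $\sum y_k=0$. Thus $\gamma-\tau\gamma=\pm2d_{ij}$, where $d_{ij}\in W^-$ is determined by
\[\ip{d_{ij}}{y_i}=1,\qquad\ip{d_{ij}}{y_j}=-1,\qquad\ip{d_{ij}}{y_k}=0\quad(k\ne i,j).\]
By \eqref{meet}, $\Lambda$ contains a non-zero vector $v_{ij}=v_{ji}=p_{ij}(y_i+y_j)+r_{ij}d_{ij}$. Put $\rho_{ij}=r_{ij}/p_{ij}\in\QQ\cup\{\infty\}$, so that $\rho_{ji}=-\rho_{ij}$. For distinct $i,j,k$,
\[0=\ip{v_{ij}}{v_{ik}}=p_{ij}r_{ik}+r_{ij}p_{ik},\]
and hence $\rho_{ik}=-\rho_{ij}$.

If $g=3$, then $\rho_{12}=\rho_{23}$, and $v_{12},v_{23}$ form a basis of $\Lambda$. Then $\Lambda=W^+$ if the common ratio is $0$, and $\Lambda\cap W^+=0$ otherwise. This proves (ii).

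If $g\geq4$, then $\rho_{ij}=-\rho_{ik}=\rho_{il}=-\rho_{ij}$ for distinct $i,j,k,l$. So the ratios are all $0$ or all $\infty$, and $\Lambda$ is $W^+$ or $W^-$. A lift $\gamma$ of $x_1x_2$ and a lift $\zeta$ of $x_1^2x_2^2$ together form a test graph, and $\zeta$ has class $y_1+y_2$. Neither curve lies in $W^-$, but $2\gamma-\zeta=\gamma-\tau\gamma$ does. So $W^-$ fails this test, which proves (iii). \qed
\end{proof}

It remains to assemble these lemmas.

\begin{proofmain}
In case (i), $Q$ is regular because graphic matroids are. In case (ii), direct each edge of the lift of $H$ so that it has a black face on its left. This orientation is $\tau$-invariant, so it descends to $H$, where it alternates around each vertex. The A-trails are exactly the directed Euler tours, and Theorem~\ref{bouchet} applies. Cases (iii) and (iv) are Lemmas~\ref{dyck} and~\ref{klein}.

Conversely, let $Q=Q(L)$ be carried by $H$, with $L$ unimodular. There are finitely many possibilities for $c$, and for each we use a fixed finite list of curves and test graphs. By Theorem~\ref{rs}, we may assume that $H$ is fine enough for all of them. We may also assume that (iii) does not hold.

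Suppose first that $c\notin\{0,w\}$. Then $c$ is non-zero on some once-holed torus in $\Sigma$. This is clear if $\Sigma$ is orientable. Otherwise $g\geq3$, and we may number the crosscaps so that $c(x_1)\neq c(x_2)$. The two-sided curves $x_1x_2$ and $x_2x_3$ cross once, and we take a neighbourhood of their union.

In this torus choose simple loops $\mu,\nu$ that cross once, at their base point, with $c(\mu)=1$ and $c(\nu)=0$. Both $\nu$ and $\mu^2\nu$ are homotopic to two-sided simple curves, so their lifts are positive by Lemma~\ref{signs}(ii). The lift of $\mu^2$ is then positive, contrary to Lemma~\ref{signs}(i) applied to $\mu$.

Suppose next that $c=0\neq w$. The lifts of the curves $x_ix_j$ are positive, so in each component of $\tS$ the lifts of $x_1,\dots,x_g$ have a common sign. By Lemma~\ref{signs}(i) this sign is positive in one component, say $\Sigma_1$. After negating some of the $\beta_f$ and directing the edges of $G_1$ suitably, flows on $G_1$ are ordinary flows, and $L$ contains the boundaries of the faces of $G_1$.

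By Lemma~\ref{realize}, $G_1$ has disjoint cycles homotopic to $x_i$ and $x_i^2$. Let $z$ and $z'$ be their unit flows. Then $2z-z'$ is a boundary and lies in $L$. By Lemma~\ref{unimod} its support is not a circuit, so $z$ or $z'$ lies in $L$, and hence both do. As the $x_i$ generate the homology, $L$ contains every flow on $G_1$. By orthogonality, each vector of $L$ is the sum of a flow on $G_1$ and a vector of the cut space of $G_1$, transferred to $E(G_2)$. By dimension, $L$ is the sum of these two spaces. Thus $Q$ is graphic.

Finally, suppose that $c=w$. The homology of $\tS$ is generated by lifts of two-sided simple curves. This is clear if $\Sigma$ is orientable, and otherwise $\ker w$ is generated by the elements $x_i^2$ and $x_ix_j$. By Lemma~\ref{signs}(ii), every closed walk in $G$ is positive. So we may direct $G$ in such a way that flows are ordinary flows and $\beta_f=\pm\partial f$.

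We check that the form agrees with \eqref{form} up to sign. Let $e_1,e_2$ be consecutive edges of $C_f$, meeting at the vertex $f'$. Both
\[\sum_e\beta_f(e)\beta_{f'}(e^*)\qquad\text{and}\qquad\beta_f\cdot\tau\beta_{f'}=\sum_e\beta_f(e)\beta_{f'}(e^*)\,(e\cdot\tau e^*)\]
vanish, and their only non-zero terms come from $e_1$ and $e_2$. Hence the sign $e\cdot\tau e^*$ is the same for $e_1$ and $e_2$. It is also the same for $e$ and $e^*$. As $H$ is connected, it is constant.

Therefore $L=L(\Lambda)$ for a Lagrangian $\Lambda$ of $W$. Let $K$ be one of the test graphs of Lemma~\ref{rigid}. A flow on $K$ of minimal support with class in $\Lambda$ extends uniquely to the graph $K'$ of Lemma~\ref{realize}. The extension is a vector of $L$ supported on a circuit. By Lemma~\ref{unimod}, $\Lambda$ passes $K$, so Lemma~\ref{rigid} applies.

If $\Sigma$ is orientable, then either $Q$ is graphic, as in the previous case, or $\Lambda=W^\pm$. The spaces $L(W^+)$ and $L(W^-)$ differ by negating the coordinates in $G_2$, so both give (ii) by Lemma~\ref{euler}. If $\Sigma$ is non-orientable, then $g\ne2$, as (iii) does not hold. For $g=1$, where $W=0$, and for $g\geq4$, we have $\Lambda=W^+$, and (ii) holds. For $g=3$, \eqref{parity} and Lemma~\ref{euler} give (iv). \qed
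\end{proofmain}

\section{Consequences for delta-matroids and ribbon graphs}

For a binary $2$-matroid $Q(L)$ and a set $X$ of skew classes, let $L_X$ be the space of vectors of $L$ supported on these classes. Writing $L$ in terms of a matrix $A$ shows that every section has the connectivity function
\begin{equation}\label{lambda}
\lambda(X)=|X|-\dim L_X.
\end{equation}

\begin{proofconn}
Let $m$ be a large odd integer. Let $H$ be the quotient of the square grid on $\ZZ^2$ by the transformations $(x,y)\mapsto(x,y+m)$ and $(x,y)\mapsto(x+m,-y)$. This is a map on the Klein bottle with $m^2$ vertices, and after rescaling it is as fine as we wish. The first transformation has $c=1$ and $w=0$, so Lemma~\ref{klein} applies. Let $Q$ be the regular $2$-matroid whose bases are the A-trails of one parity. Let $L$ be its binary Lagrangian, and let $D$ be a section.

If $D$ were a twist of a matroid, then there would be a transversal $T$ such that every circuit of $Q$ lies in $T$ or in $T^*$. But $\tS$ is connected, so any two elements are linked by a sequence of circuits $C_f$ in which consecutive circuits intersect. Hence $D$ is not a twist of a matroid.

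A set of edges of a ribbon graph is disjoint from some spanning quasi-tree if and only if it is disjoint from some maximal spanning forest. Since ribbon-graphic delta-matroids are closed under twists, the restriction of the corresponding $2$-matroid to any transversal is a cographic matroid. In the proof of Lemma~\ref{klein}, a M\"obius band with core $a$ has a lift in which every closed curve is positive. Draw $K_5$ in this lift and apply Lemma~\ref{realize}. The rational Lagrangian of $Q$ consists of all flows, so $Q$ restricts on $E(K')$ to the cycle matroid of the non-planar graph $K'$. This is not cographic, so $D$ is not ribbon-graphic.

Now let $X$ be a set of at most $m^2/2$ vertices of $H$. Let $J$ be the subgraph of the dual of $H$ formed by the edges dual to those leaving $X$. Restrict the incidence vectors of the sets $C_f$ to the classes in $X$. Two of these restrictions have product $1$ precisely when their faces share an edge with exactly one end in $X$. Their Gram matrix is therefore the adjacency matrix of $J$.

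The restrictions lie in the orthogonal complement of $L_X$ within the coordinates of $X$. By \eqref{lambda}, the form has rank $2\lambda(X)$ on that complement. So every induced matching of $J$ has at most $\lambda(X)$ edges. As $J$ has maximum degree at most four, a greedy choice gives an induced matching with at least $|E(J)|/25$ edges. The graph $H$ contains a spanning $m\times m$ grid, so the edge-isoperimetric inequality for grids gives $|E(J)|\geq\min\{2\sqrt{|X|},m\}\geq\sqrt{|X|}$. Hence $\lambda(X)\geq\sqrt{|X|}/25$.

Finally, suppose that $\lambda(X)\leq2$, so that $|X|\leq2500$. Since $m$ is large, we can cut the Klein bottle into a rectangle whose interior contains all the faces incident with $X$. Every cycle of $G$ using only the classes in $X$ is then contractible, and so lies in $L$. Thus $L_X$ is the whole cycle space of this subgraph of $G$.

Place the same rectangle in the medial graph of a much larger toroidal square grid. The same description of $L_X$ holds for the graphic $2$-matroid there. By \eqref{lambda}, $\lambda(X)$ is the connectivity of the corresponding set in the cycle matroid of the toroidal grid. That graph is $4$-connected and has girth four, so its cycle matroid is $4$-connected~\cite[Section~8.6]{Oxley}. Therefore $\lambda(X)\geq\min\{|X|,3\}$, and $D$ is $4$-connected. \qed
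\end{proofconn}

For fine maps, the two exceptional $2$-matroids on Dyck's surface also have sections that are neither ribbon-graphic nor twists of matroids. The argument is the same, with $K_5$ drawn in the once-holed torus whose homology spans $\Lambda$.

Counting the A-trails of embedded $4$-regular graphs is $\#P$-complete in general~\cite{GS}. If $A$ is skew-symmetric and principally unimodular, then $D(A)$ has $\det(I+A)$ feasible sets. Lemmas~\ref{euler}, \ref{dyck} and~\ref{klein} therefore give a companion to the Matrix--Quasi-tree Theorem of~\cite{MMN}.

\begin{corollary}
Let $H$ be a map on the Klein bottle whose faces cannot be $2$-coloured. Then the A-trails of either parity, if there are any, are counted by $\det(I+A)$ for a principally unimodular skew-symmetric matrix $A$ indexed by the vertices of $H$.
\end{corollary}

In the other direction, Theorem~\ref{main} shows that the three standard delta-matroids of a ribbon graph are the only regular ones compatible with its vertices and faces.

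\begin{corollary}
Let $\Sigma$ be a surface other than the sphere. Let $\mathbb G$ be a simple $3$-connected graph embedded in $\Sigma$ with sufficiently large face-width. Let $D$ be a regular delta-matroid on $E(\mathbb G)$ such that
\begin{enumerate}[label=(\roman*)]
\item the edges of each face form a minimal set contained in no feasible set; and
\item the edges at each vertex form a minimal set meeting every feasible set.
\end{enumerate}
Then $D$ is the cycle matroid of $\mathbb G$, the bond matroid of its geometric dual, or the ribbon-graphic delta-matroid of $\mathbb G$. The last occurs only if $\Sigma$ is orientable.
\end{corollary}
\begin{proof}
The medial graph of $\mathbb G$ is a map of large face-width with $c=0$, and its A-trails correspond to the spanning quasi-trees of $\mathbb G$. Conditions (i) and (ii) say that it carries the $2$-matroid of $D$. Only the first two cases of Theorem~\ref{main} are possible. \qed
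\end{proof}

We have not proved a decomposition theorem for all regular delta-matroids. Theorem~\ref{conn} shows that any such theorem needs a new basic class, and Theorem~\ref{main} identifies the candidates that surfaces provide. It remains open whether every sufficiently large $4$-connected regular delta-matroid is ribbon-graphic, a twist of a graphic matroid, or a minor of a section of one of the $2$-matroids in Theorem~\ref{main}(iii) and~(iv).

\end{document}
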